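\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ex}{\mathrm{ex}}
\def\cF{\mathcal F}
\def\cG{\mathcal G}
\def\cH{\mathcal H}
\def\cL{\mathcal L}
\def\cR{\mathcal R}
\def\cT{\mathcal T}

\title{\bf Tur\'an numbers of hypergraph trees\\ without delta systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $r$-uniform hypergraph tree is {\it $2$-reducible} if each of its edges has two vertices lying in no other edge. Let $\cH$ be a subgraph of such a tree, and let $\sigma$ be the least size of a set meeting every edge of $\cH$ exactly once. F\"uredi and Jiang proved by the delta system method that $\ex(n,\cH)=(\sigma-1)\binom{n}{r-1}+O(n^{r-1-\beta})$ for $r\geq4$, where $\beta=1/((r-2)(\sigma+1)+1)$. We give a short, self-contained proof which uses only greedy embedding and a single deletion of edges. It improves the error term to $O(n^{r-2})$, which is best possible in general. We also obtain their stability theorem with the same improvement.
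\end{abstract}

\section{Introduction, subgraphs of reducible hypertrees}

An $r$-graph is a family of $r$-element sets, called edges. The Tur\'an number $\ex(n,\cH)$ of an $r$-graph $\cH$ is the maximum of $|\cF|$ over all $\cF\subseteq\binom{[n]}{r}$ that are $\cH$-free, i.e., contain no copy of $\cH$. For many tree-like $\cH$ it is governed by the cross-cut number $\sigma(\cH)$ of Frankl and F\"uredi~\cite{FF}. F\"uredi~\cite{F14} showed this for expansions of graph trees when $r\geq 4$, and Kostochka, Mubayi and Verstra\"ete~\cite{KMV} when $r=3$. The main theorem of F\"uredi and Jiang~\cite{FJ} covers a much wider class. (The terms are defined in Section~\ref{s:def}.)

\begin{theorem}[F\"uredi and Jiang {\cite[Theorem 4.1]{FJ}}]\label{FJ}
Let $r\geq4$, let $\cH$ be a subgraph of a $2$-reducible $r$-tree, and put $\sigma=\sigma(\cH)$ and $\beta=1/((r-2)(\sigma+1)+1)$. Then
\[
(\sigma-1)\binom{n}{r-1}-O(n^{r-2})\leq\ex(n,\cH)\leq(\sigma-1)\binom{n}{r-1}+O(n^{r-1-\beta}).
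\]
If $\sigma=1$, then $\ex(n,\cH)=O(n^{r-2})$.
\end{theorem}

The proof in~\cite{FJ} has two stages. First, repeated use of F\"uredi's homogeneous subfamily lemma~\cite{F83} and a classification of intersection patterns give almost every edge of an $\cH$-free family a central vertex. Second, the Kruskal--Katona theorem confines most central vertices to a set of size $n^{\varepsilon}$, and further edges are deleted for each $\sigma$-subset of that set. Balancing the losses produces $\beta$.

Delta systems also underlie the later work of Jiang and Longbrake~\cite{JL} and of Hou and Wang~\cite{HW} on such trees; see Kupavskii's survey~\cite{K}. The analytic methods of Keller and Lifshitz~\cite{KL} and of Keevash, Lifshitz, Long and Minzer~\cite{KLLM} give cross-cut asymptotics for expansions of sufficiently large uniformity, whereas Theorem~\ref{FJ} asks for only two vertices of degree $1$ per edge.

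Here we replace both stages by one definition. Every $(r-1)$-set gets a list of boundedly many vertices, and a vertex $x$ of an edge $F$ is called a center of $F$ if it is on the list of $F\setminus\{x\}$. Only $O(n^{r-2})$ edges have two centers. Every other edge has exactly one, and removing the center maps these edges to $(r-1)$-sets in an at most $(\sigma-1)$-to-one way. This gives the upper bound.

Several ingredients are borrowed. The lemmas of Section~\ref{s:lemmas} are variants of standard greedy arguments found in~\cite{F14} and in \cite[Section 5 and Step 2 of Section 7]{FJ}. The difference is that we keep the orientation which these arguments produce, and not only the resulting bound on the number of edges. The aim of giving each edge a center comes from~\cite{FF,FJ}. Fixing small vertex covers of links, and counting edges by recovering their vertices from these covers, is a method used for sunflowers by Brada\v{c}, Buci\'c and Sudakov~\cite{BBS}. Our contribution is to put the covers and the orientations into the same lists, so that uniqueness of the center forces the coefficient $\sigma-1$. The proofs below use no outside results.

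\section{Definitions and notation}\label{s:def}

We identify a hypergraph $\cG$ with its edge set and write $V(\cG)$ for the union of its edges. Forbidden hypergraphs are assumed to be nonempty. We abbreviate $D\cup\{x\}$ to $D+x$ and $D\setminus\{x\}$ to $D-x$.

A {\it hypergraph tree} is a sequence of sets $E_1,\dots,E_q$, its edges, in which for every $i>1$ the set $E_i\cap\bigcup_{j<i}E_j$ lies inside a single earlier edge. Repeated and empty edges are allowed. Clearly, deleting a fixed set $Z$ from all edges of a hypergraph tree $\cT$ leaves a hypergraph tree, which we denote by $\cT-Z$. An {\it $r$-tree} is a hypergraph tree whose edges are distinct $r$-sets. It is {\it $2$-reducible} if every edge has at least two vertices of degree $1$.

A {\it cross-cut} of $\cH$ is a set $S\subseteq V(\cH)$ with $|S\cap E|=1$ for all $E\in\cH$, and $\sigma(\cH)$ is the least size of a cross-cut. A subgraph of a $2$-reducible $r$-tree has a cross-cut: take one vertex of degree $1$ from each edge.

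For $\cF\subseteq\binom{[n]}r$, the {\it shadow} $\partial_p(\cF)$ consists of the $p$-sets lying in an edge of $\cF$. The {\it common link} $\cL_\cF(A)$ of $A\subseteq[n]$ consists of the $(r-1)$-sets $B$ with $B+a\in\cF$ for all $a\in A$. All implied constants depend on $\cH$ only.

\section{The lower bound}

We recall the usual construction. Let $\sigma=\sigma(\cH)$, and take all $r$-subsets of $[n]$ with exactly one element in $[\sigma-1]$. A copy of $\cH$ in this family would have a cross-cut of size less than $\sigma$. Hence
\begin{equation}\label{lower}
\ex(n,\cH)\geq(\sigma-1)\binom{n-\sigma+1}{r-1}=(\sigma-1)\binom n{r-1}-O(n^{r-2}).
\end{equation}

\section{Main results: asymptotic and stability with error $O(n^{r-2})$}

\begin{theorem}[Asymptotic]\label{main}
Let $r\geq3$, let $\cH$ be a subgraph of a $2$-reducible $r$-tree, and put $\sigma=\sigma(\cH)$. There is a constant $C=C(\cH)$ such that every $\cH$-free $r$-graph $\cF$ satisfies
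\begin{equation}\label{upper}
|\cF|\leq(\sigma-1)|\partial_{r-1}(\cF)|+C|\partial_{r-2}(\cF)|.
\end{equation}
Consequently, $\ex(n,\cH)=(\sigma-1)\binom n{r-1}+O(n^{r-2})$.
\end{theorem}

This contains Theorem~\ref{FJ}, including the case $\sigma=1$. It also contains \cite[Theorem 4.4]{FJ}, where the error $O(n^{r-2})$ is deduced from stability under the extra assumption that $\cH$ is itself a tree. To our knowledge this error term is new for the whole class. Its order cannot be lowered in general. Indeed, if $\cH$ consists of two edges sharing exactly one vertex, then $\sigma=1$, and the $\binom{n-2}{r-2}$ sets through a fixed pair form an $\cH$-free family.

\begin{theorem}[Stability]\label{stability}
Let $\cH$ be as in Theorem~\ref{main}, with $\sigma\geq2$, and let $n\geq n_0(\cH)$ and $m\geq0$. If $\cF\subseteq\binom{[n]}r$ is $\cH$-free and $|\cF|\geq(\sigma-1)\binom n{r-1}-m$, then some $(\sigma-1)$-set $A$ satisfies
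\[
|\cL_\cF(A)|\geq\binom n{r-1}-(r-1)m-O(n^{r-2}).
\]
Moreover, at most $(\sigma-1)(r-1)m+O(n^{r-2})$ edges $F\in\cF$ have $|F\cap A|\neq1$.
\end{theorem}

Taking $m=Kn^{r-1-\beta}$ gives \cite[Theorem 4.2]{FJ} with the constants stated there, since $n^{r-2}=o(n^{r-1-\beta})$.

\section{Lemmas on trees and rich sets}\label{s:lemmas}

From now on we fix $r\geq3$, a $2$-reducible $r$-tree $\cT\supseteq\cH$ with $t$ vertices, and an $\cH$-free family $\cF\subseteq\binom{[n]}r$. We write $\sigma=\sigma(\cH)$.

An {\it orientation} of a $k$-graph chooses one vertex in each edge, its {\it head}. The rest of the edge is its {\it tail}. A $k$-graph is {\it thin} if it has an orientation in which every $(k-1)$-set is the tail of at most $t$ edges.

\begin{lemma}[Orient or embed]\label{embed}
Let $k\geq1$, and let $\cT'$ be a hypergraph tree with at most $t$ vertices whose edges have size at most $k$. If a $k$-graph $\cG$ is not thin, then some injection $f:V(\cT')\to V(\cG)$ maps each edge of $\cT'$ into an edge of $\cG$.
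\end{lemma}

\begin{proof}
As long as some $(k-1)$-set lies in at least one and at most $t$ remaining edges of $\cG$, make it the tail of these edges and remove them. No set is used twice. Since $\cG$ is not thin, we end with a nonempty $\cG'\subseteq\cG$ in which every $(k-1)$-subset of an edge lies in more than $t$ edges. Thus any vertex of an edge of $\cG'$ can be exchanged for a vertex outside any given set of size at most $t$, giving again an edge of $\cG'$.

We map the edges $E_1,E_2,\dots$ of $\cT'$ into edges of $\cG'$ in order, the first one arbitrarily. For $i>1$, let $Y$ be the image of $f$ so far and let $U=E_i\cap\bigcup_{j<i}E_j$. As $U$ lies in an earlier edge, $f(U)\subseteq G$ for some $G\in\cG'$. Exchange the vertices of $(G\cap Y)\setminus f(U)$ one at a time for vertices outside $Y$. The resulting edge consists of $f(U)$ and $k-|U|$ unused vertices, and we map $E_i\setminus U$ injectively into the latter.
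\end{proof}

Call a set $D\subseteq[n]$ of size $r-2$ or $r-1$ {\it poor} if some set $\Phi(D)\subseteq[n]\setminus D$ of at most $t$ vertices meets every edge of $\cF$ containing $D$. Fix one such $\Phi(D)$ for each poor $D$. The other sets of these two sizes are {\it rich}. Define the following $(r-2)$-graphs, where $X\in\binom{[n]}{\sigma}$:
\begin{align*}
\cR&:=\Big\{D\in\tbinom{[n]}{r-2}: D\text{ is rich}\Big\},\\
\cR_X&:=\Big\{D\in\tbinom{[n]\setminus X}{r-2}: D+x\text{ is rich for all }x\in X\Big\}.
\end{align*}

\begin{lemma}[Rich sets form thin families]\label{thin}
The family $\cR$ and all the families $\cR_X$ are thin.
\end{lemma}

\begin{proof}
Let $Z$ be any set of degree $1$ vertices of $\cT$. We first observe that
\begin{equation}\label{noinj}
\text{no injection $f:V(\cT)\setminus Z\to[n]$ makes $f(E\setminus Z)$ rich for all $E\in\cH$.}
\end{equation}
Given such an $f$, take the edges $E\in\cH$ in turn. At most $t$ vertices are in use and $f(E\setminus Z)$ is rich, so some $F\in\cF$ contains $f(E\setminus Z)$ and no other used vertex. Map $E\cap Z$ onto the rest of $F$. The sets $E\cap Z$ are pairwise disjoint, so this builds a copy of $\cH$ in $\cF$, which is impossible.

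Suppose that $\cR$ is not thin. Let $Z$ consist of two degree $1$ vertices from each edge of $\cT$. Lemma~\ref{embed} embeds $\cT-Z$ in $\cR$, contrary to~\eqref{noinj}.

Suppose that $\cR_X$ is not thin, and let $S$ be a cross-cut of $\cH$ of size $\sigma$. Now choose $Z$ among the degree $1$ vertices of $\cT$ by taking one vertex outside $S$ from each edge of $\cH$, and two vertices from each other edge of $\cT$. The edges of $\cT-(S\cup Z)$ have size at most $r-2$, with equality for those coming from $\cH$. So Lemma~\ref{embed} gives an injection $f:V(\cT)\setminus(S\cup Z)\to[n]\setminus X$ with $f(E\setminus(S\cup Z))\in\cR_X$ for all $E\in\cH$. Extending $f$ by a bijection $S\to X$ contradicts~\eqref{noinj}.
\end{proof}

\section{Proof of the asymptotic in Theorem~\ref{main}}\label{s:proof}

Fix orientations of $\cR$ and of each $\cR_X$ which show that they are thin. The {\it list} $\Lambda(B)$ of an $(r-1)$-set $B$ consists of
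\begin{itemize}
\item[(a)] the vertices of $\Phi(D)$, for all poor $D\subseteq B$;
\item[(b)] the heads of the edges of $\cR$ whose tails lie in $B$;
\item[(c)] the heads of the edges of $\cR_X$ whose tails lie in $B$, for all $\sigma$-sets $X$ of vertices listed in (a).
\end{itemize}
Rule (a) lists at most $rt$ vertices, and $B$ contains $\binom{r-1}2$ possible tails. Hence
\[
|\Lambda(B)|\leq M:=rt+\Big(1+\tbinom{rt}{\sigma}\Big)\tbinom{r-1}{2}t.
\]
A vertex $x$ of an edge $F\in\cF$ is a {\it center} of $F$ if $x\in\Lambda(F-x)$. If $x$ is the only center of $F$, we call $F-x$ the {\it base} of $F$.

\medskip\noindent
{\bf Step 1.} At most $(r-1)tM|\partial_{r-2}(\cF)|$ edges have more than one center.

\begin{proof}[Proof of Step 1]
Let $x,y$ be distinct centers of $F$, and let $D=F-x-y$. If $D$ is poor, then $\Phi(D)$ contains $x$ or $y$, say $y$. So $F-x$ arises from $D\in\partial_{r-2}(\cF)$ by adding one of at most $t$ vertices. If $D$ is rich, let $z$ be its head in $\cR$. The tail $D-z$ is one of the $r-2$ possible tails in $F-x-z$. So $F-x$ arises from $F-x-z\in\partial_{r-2}(\cF)$ by adding one of at most $(r-2)t$ vertices. Altogether there are at most $(r-1)t|\partial_{r-2}(\cF)|$ choices for $F-x$, and then at most $M$ choices for $x\in\Lambda(F-x)$.
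\end{proof}

\noindent
{\bf Step 2.} Every edge $F\in\cF$ has a center. If $x$ is its only center, then for every $(r-2)$-set $D\subseteq F-x$,
\begin{equation}\label{center}
D\text{ is poor},\qquad x\in\Phi(D),\qquad D+x\text{ is rich}.
\end{equation}

\begin{proof}[Proof of Step 2]
Let $D$ be any $(r-2)$-subset of $F$. If $D$ is rich, its head in $\cR$ is a center of $F$ by (b). If $D$ is poor, $\Phi(D)$ contains a vertex of $F\setminus D$, and this is a center by (a). So a center exists. If $x$ is the only one and $x\notin D$, the first case is impossible and the second gives $x\in\Phi(D)$. Finally, write $D+x=F-y$. If this set were poor, then $y\in\Phi(F-y)$ would be a second center by (a).
\end{proof}

\noindent
{\bf Step 3.} Every $(r-1)$-set $B$ is the base of at most $\sigma-1$ edges.

\begin{proof}[Proof of Step 3]
Suppose that $B$ is the base of $B+x$ for all $x$ in a $\sigma$-set $X$. Take any $(r-2)$-set $D\subseteq B$. By~\eqref{center} we have $D\in\cR_X$. Let $y\in D$ be its head in $\cR_X$. Applying~\eqref{center} to $B-y$ gives $X\subseteq\Phi(B-y)$. Now fix $x\in X$. The set $B+x-y$ contains $B-y$, so its list receives all of $X$ by (a). It also contains the tail $D-y$, so its list receives $y$ by (c). Thus $y$ is a second center of $B+x$, a contradiction.
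\end{proof}

By Steps 2 and 3, at most $(\sigma-1)|\partial_{r-1}(\cF)|$ edges remain after we delete those counted in Step~1. This proves~\eqref{upper} with $C=(r-1)tM$. Together with $|\partial_p(\cF)|\leq\binom np$ and~\eqref{lower}, it proves Theorem~\ref{main}, and hence Theorem~\ref{FJ}. \qed

\section{Proof of the stability in Theorem~\ref{stability}}

We keep the notation of Section~\ref{s:proof} and put $k=r-1$ and $N=\binom nk$. Call a $k$-set $B\subseteq[n]$ {\it colored} if it is the base of exactly $\sigma-1$ edges. Its {\it color} $c(B)$ is the set of their centers. Every set of color $A$ belongs to $\cL_\cF(A)$. Let $u$ be the number of uncolored $k$-sets. Steps 1--3 give $|\cF|\leq(\sigma-1)N-u+O(n^{k-1})$, so $u\leq m+O(n^{k-1})$.

It suffices to find a $(\sigma-1)$-set $A$ with
\begin{equation}\label{goal}
|\cL_\cF(A)|\geq N-ku-O(n^{k-1}).
\end{equation}
Indeed, this gives the first assertion of the theorem. The second then follows from~\eqref{upper}, since at most $|\cF|-(\sigma-1)|\cL_\cF(A)|$ edges $F$ have $|F\cap A|\neq1$. We may assume $u\leq N/2$, as otherwise every $A$ satisfies~\eqref{goal}.

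\medskip\noindent
{\bf Claim.} There are $O(n^k)$ triples $(D,a,b)$ with $|D|=k-1$ such that $D+a$ and $D+b$ are both colored and have different colors.

\begin{proof}[Proof of Claim]
Choose a $\sigma$-set $X\subseteq c(D+a)\cup c(D+b)$. By~\eqref{center} we have $D\in\cR_X$. Let $Q$ be its tail in $\cR_X$. By~\eqref{center} again, $X\subseteq\Phi(Q+a)\cup\Phi(Q+b)$. There are at most $n^k$ choices for $(Q,a,b)$, then at most $\binom{2t}{\sigma}$ for $X$, and then at most $t$ for $D$.
\end{proof}

We finish with the standard device of changing one random coordinate at a time. Choose $a_1,\dots,a_k,b_1,\dots,b_k\in[n]$ independently and uniformly, and let
\[
B_i=\{b_1,\dots,b_i,a_{i+1},\dots,a_k\}\qquad(0\leq i\leq k).
\]
Sets of size less than $k$ count as uncolored. Each $B_i$ is colored with probability $p=k!(N-u)/n^k=1-u/N-O(1/n)$, and $p\geq1/3$ for large $n$.

Given their $k-1$ shared coordinates, $B_{i-1}$ and $B_i$ are independent and identically distributed. By convexity, both are colored with probability at least $p^2$. By the Claim, they have two different colors with probability $O(1/n)$. Hence
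\[
\Pr(B_{i-1}\text{ is colored and $B_i$ does not have its color})\leq p-p^2+O(1/n).
\]
If $B_0$ is colored and $B_k$ does not have its color, then one of these $k$ events occurs. Summing over $i$ and dividing by $p$, we get
\[
\Pr(B_k\text{ does not have color }c(B_0)\mid B_0\text{ is colored})\leq ku/N+O(1/n).
\]
Since $B_0$ and $B_k$ are independent, there is a fixed color $A$ which $B_k$ has with probability at least $1-ku/N-O(1/n)$. This probability is at most $|\cL_\cF(A)|/N$, and~\eqref{goal} follows. \qed

\section{Concluding remarks}

The tree structure of $\cT$ was used only to prove Lemma~\ref{thin}. Thus~\eqref{upper} holds, with $C$ depending only on $r$, $t$ and $\sigma$, for every $r$-graph $\cF$ whose families $\cR$ and $\cR_X$ are thin. We have not tried to optimize $C$. For special $\cH$, much finer bounds are derived from stability in \cite[Theorems 4.3 and 4.5]{FJ} and in~\cite{HW}, and we have not revisited those deductions. It would be interesting to know whether
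\[
n^{-(r-2)}\Big(\ex(n,\cH)-(\sigma-1)\tbinom n{r-1}\Big),
\]
which is bounded by Theorem~\ref{main}, converges for every subgraph $\cH$ of a $2$-reducible $r$-tree.

\end{document}
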